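\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

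\begin{document}
\title[Photonic crystal slab waveguides]{Ballistic transport in photonic crystal slab waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Maxwell operator for a periodic line defect in a photonic crystal slab. We show that its spectrum is purely absolutely continuous in every band gap of the slab, and that guided waves exhibit \emph{directional ballistic transport}. In particular, the defect creates no bound states in a gap. The permittivity may be discontinuous, and the defect need not be small, symmetric or of one sign. Below the first diffraction threshold, we also exclude bound states for interfaces between two crystals, for defects that decay arbitrarily slowly, and for guides at any depth in a crystal that fills a half-space. The main idea is that the waves of a flat band carry no energy flux. This forces the band to continue through the light cone, where it cannot radiate.
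\end{abstract}
\maketitle

\section{Introduction}

A photonic crystal waveguide is a line defect in a periodic dielectric medium. Light whose frequency lies in a band gap of the crystal cannot escape sideways, and so it is expected to travel along the defect. Confinement alone does not imply this. If a dispersion curve of the guide were constant, the guide would carry square integrable standing waves, or \emph{bound states}, which never move. Ruling these out is a long-standing problem; see \cite{KuchmentPC}, \cite[Section 9.2]{Kuchment} and the introduction of \cite{HoangRadosz}. For a guide surrounded by a periodic medium, the solutions known to us concern scalar equations in the plane \cite{HoangRadosz,Filonov}.

Black, Damanik, Kuchment, Malinovitch and Young \cite{BDKMY} recently gave a dynamical theory of open periodic waveguides. They consider Schr\"odinger operators whose potential is periodic in some directions and compactly supported in the others, so that the guide is surrounded by empty space. They prove that surface states move ballistically along the guide and not across it. Their proof rests on two properties of the dispersion relation: it is analytic, and it is not constant.

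In this paper, we establish both properties for guides that are surrounded by a crystal, in three dimensions and for the full Maxwell system. We work in the geometry in which such guides are most often built. The crystal is a \emph{slab}, periodic in two directions and of finite thickness in the third, and the defect runs along a lattice direction of the slab \cite{Johnson1,Johnson2}.

The difficulty lies in the non-constancy. The usual argument, due to Thomas \cite{Thomas}, gives the quasimomentum a large imaginary part and treats the medium as a perturbation of free space. Two things obstruct it here. The crystal extends to infinity across the guide, so the fiber operators need not remain Fredholm as the quasimomentum leaves the real axis. Moreover, the permittivity of an actual device has jumps, and is then not a lower order perturbation. We give a different argument, in which the quasimomentum of the guide stays real.

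\subsection{Main results}
We denote points of $\R^3$ by $(x,y,z)$. The guide runs along the $y$-axis, and $z$ is the vertical direction. The \emph{permittivity} $\eps$ is a real measurable function such that, for some $h>0$,
\begin{equation}\label{eq:eps}
0<c\le \eps\le C,\qquad \eps(x,y+1,z)=\eps(x,y,z),\qquad \eps=1\ \text{ for } z>h.
\end{equation}
The Maxwell operator
\[
M(E,H)=(i\eps^{-1}\curl H,\,-i\curl E)
\]
is self-adjoint on the space $\calH$ of fields $u=(E,H)\in L^2(\R^3;\C^6)$ with the energy norm $\|u\|^2=\int\eps|E|^2+|H|^2$. Its domain consists of the fields whose curls are in $L^2$, and Maxwell's equations read $i\partial_tu=Mu$. The spectrum is symmetric about zero, so we consider only frequencies $\omega>0$.

We assume throughout the following unique continuation property.
\begin{itemize}
\item[(U)] A solution $u\in L^2_{\rm loc}(\R^3)$ of $Mu=\omega u$, $\omega>0$, that vanishes for $z>h$ vanishes identically.
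\end{itemize}
It holds if $\R^3$ is partitioned into a locally finite family of Lipschitz domains, on each of which $\eps$ is Lipschitz continuous \cite{BCT}. This covers the piecewise constant media of applications. No other regularity is used.

A \emph{cladding} is a function $\eps_0$ that satisfies \eqref{eq:eps} and is also periodic in $x$. We let $\Sigma(\eps_0)$ be the set of $\omega>0$ for which the Maxwell equations for $\eps_0$ have a non-zero solution that is quasiperiodic in $(x,y)$, with real quasimomenta, and square integrable in $z$. These are the frequencies that the cladding itself can guide. A \emph{band gap} of $\eps_0$ is an open interval in $(0,\infty)\setminus\Sigma(\eps_0)$. Note that a band gap still lies in the spectrum of $M$, since waves of every frequency propagate in the air.

We say that $\eps$ is a \emph{line defect in the slab} $\eps_0$ if, for some $d>0$,
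\begin{equation}\label{eq:slab}
\eps=\eps_0=1\ \text{ for }|z|>h,\qquad \eps=\eps_0\ \text{ for }|x|>d.
\end{equation}

The Floquet transform in $y$ decomposes $M$ into self-adjoint operators $M(k)$ on the cell $\R\times\T\times\R$, where $\T=\R/\Z$. For an interval $I$, the \emph{guided subspace} $\calH_{\rm g}(I)$ consists of the fields whose Floquet transform lies, for almost every $k$, in the closed span of the eigenvectors of $M(k)$ with eigenvalues in $I$. Let $Q=(X,Y,Z)$ be the position operators and write $X(t)=e^{itM}Xe^{-itM}$, and likewise for $Y$ and $Z$. The next definition is adapted from \cite{BDKMY}.

\begin{definition}
A field $u\in D(Q)$ exhibits \emph{directional ballistic transport} if, as $t\to\infty$, the vectors $t^{-1}X(t)u$ and $t^{-1}Z(t)u$ tend to zero and $t^{-1}Y(t)u$ tends to a non-zero limit.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
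Let $\eps$ be a line defect in the slab $\eps_0$, and let $I$ be a band gap of $\eps_0$.
\begin{enumerate}
\item No $\omega\in(0,\infty)\setminus\Sigma(\eps_0)$ is an eigenvalue of $M$.
\item The spectrum of $M$ in $I$ is purely absolutely continuous.
\item Every non-zero $u\in \calH_{\rm g}(I)\cap D(Q)$ exhibits directional ballistic transport.
\end{enumerate}
\end{theorem}

Parts (2) and (3) come from a description of the dispersion relation, which includes the eigenvalues embedded in the continuous spectrum of $M(k)$. Let $J_y=i[M,Y]$ be the operator of energy flux along the guide.

\begin{theorem}\label{thm:curves}
In the setting of Theorem~\ref{thm:main}, there are countably many non-constant real analytic functions $\omega_l$, defined on open intervals, such that the following holds for all but countably many $k\in\R$.
\begin{enumerate}
\item The operator $M(k)$ has no singular continuous spectrum in $I$.
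\item Each eigenvalue of $M(k)$ in $I$ equals $\omega_l(k)$ for some $l$ with $\omega_l'(k)\ne0$, and its eigenprojection $P$ satisfies $PJ_yP=\omega_l'(k)P$.
\end{enumerate}
\end{theorem}

An eigenvalue $\omega$ of $M(k)$ is said to lie \emph{below the light line} if $\omega<\dist(k,2\pi\Z)$. This is the regime in which guides are normally operated, and it requires $\omega<\pi$. In this range of frequencies we can allow much more general media.

\begin{theorem}\label{thm:general}
Let $I\subset(0,\pi)$ be a band gap of each of two claddings $\eps_+$ and $\eps_-$, and suppose that
\begin{equation}\label{eq:asymp}
\lim_{N\to\infty}\ \esssup_{\pm x>N}|\eps-\eps_\pm|=0 .
\end{equation}
Suppose also that one of the following holds in the half-space $z<-h$:
\begin{enumerate}
\item[(a)] $\eps=1$;
\item[(b)] $\eps=\eps_b$, where $\eps_b$ is a triply periodic permittivity, with period $1$ in $y$, whose Maxwell operator has no spectrum in $I$.
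\end{enumerate}
Then $M$ has no eigenvalues in $I$. On the part of $\calH_{\rm g}(I)$ formed by the eigenvalues below the light line, $M$ is absolutely continuous, and every non-zero field in $D(Q)$ exhibits directional ballistic transport.
\end{theorem}

Case (a) includes the edge modes at an interface between two different slabs. Case (b) includes a line defect at any depth in a three-dimensional crystal with a complete gap, provided that the crystal has a face which carries no surface waves with frequencies in $I$.

\begin{remark}
Slabs are often symmetric under $z\mapsto-z$ and have a gap for only one of the two parities \cite{Johnson1}. Suppose that $\eps$ and the claddings have this symmetry. Then the proofs below can be carried out within one parity sector, and the theorems hold for the restriction of $M$ to that sector, with $\Sigma$ defined by the modes of the same parity.
\end{remark}

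Our results have two limitations. First, we say nothing about frequencies in $\Sigma(\eps_0)$. This set includes the frequencies of any non-radiating modes of the cladding above the light line \cite{Hsu}, which are ignored in the usual computation of band gaps. Second, the proof needs a half-space of air, although it may be arbitrarily far from the guide. The problem for a crystal that fills all of $\R^3$ is not settled here.

\subsection{Related work}
The existence of guided modes in the gaps of a photonic crystal is studied in \cite{AmmariSantosa,KuchmentOng,BHPW}. Hoang and Radosz \cite{HoangRadosz} excluded bound states for a line defect in the planar equation $-\Delta u=\lambda\eps u$. Filonov \cite{Filonov} proved absolute continuity for planar scalar operators with a periodic background and a superexponentially decaying defect. The argument of \cite{HoangRadosz} follows the complex Bloch waves of the background to large imaginary quasimomentum, and it depends on the dimension being two.

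For the Maxwell operator, absolute continuity is known for smooth fully periodic media \cite{Morame}. Filonov and Klopp proved it for sufficiently regular periodic structures placed in a homogeneous background \cite{FKMaxwell}, following their work on Schr\"odinger operators \cite{FK}. These proofs use the method of Thomas, as does \cite{BDKMY}. We know of no earlier result that excludes bound states for a line defect in a three-dimensional periodic structure.

Several of our tools have precedents. Dirichlet-to-Neumann maps are applied to guided modes in \cite{Fliss,BDKMY}. The use of analyticity to show that a field which does not radiate must vanish is classical for local perturbations of stratified media and open waveguides \cite{Weder,Hazard}; see also \cite{KV}. Friedlander \cite{Friedlander} used an indefinite form in place of the Thomas argument, for periodic operators with a reflection symmetry. Our Proposition~\ref{pr:continuation} is close in spirit to the theory of spectral points of type $\pi_\pm$ in Krein spaces \cite{AJT}. The passage from the dispersion relation to transport follows \cite{AschKnauf,BDKMY}.

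\subsection{Overview of the proof}
Suppose that $\omega$ is an eigenvalue of $M(k)$ for uncountably many $k$. We expand the eigenvectors in Fourier series in $y$. The $j$-th harmonic has momentum $k+2\pi j$ along the guide, and it can radiate into the air only when $|k+2\pi j|<\omega$. A square integrable field does not radiate. Our plan is to move $k$ along the real line, so that each harmonic passes through this window in turn, and to conclude that every harmonic vanishes in the air.

The obstacle is that $M(k)-\omega$ ceases to be Fredholm when a harmonic enters the window. An ordinary guided mode typically turns into a resonance at this point. A flat band cannot do so, because the flux form $\langle J_yu,u\rangle$ vanishes on the entire span of its eigenvectors. In a band gap, every singular sequence for $M(k)-\omega$ escapes into the air. If the only harmonic available to it is the one that has just entered the window, then it carries a non-zero flux. The restriction of $M(k)-\omega$ to the span of the flat band therefore has no singular sequences. It is left semi-Fredholm, and its kernel persists as $k$ crosses the light line.

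Once a harmonic is known to vanish in the air, it can be discarded, and we proceed to the next one. To start the induction we need a value of $k$ at which the harmonics that have not been discarded all radiate in the same direction. This is automatic when $\omega<\pi$. For higher frequencies it follows from a Rellich-type lemma, which we prove using the Dirichlet-to-Neumann map of the air.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and collects some standard facts. In Section~\ref{sec:dtn}, we prove the Rellich-type lemma and a limiting absorption principle for the fibers. In Section~\ref{sec:fredholm}, we establish the semi-Fredholm property and the continuation of flat bands. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Floquet theory and the energy flux}
Inner products are linear in the first argument. For a real vector $\nu$, the operator
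\[
J_\nu(E,H)=(-\eps^{-1}\nu\times H,\ \nu\times E)
\]
is bounded and self-adjoint. Its quadratic form is $2\Re\int\nu\cdot(E\times\overline H)$, the integral of the Poynting vector. We write $J_x,J_y,J_z$ when $\nu$ is a coordinate vector. For every bounded real Lipschitz function $\phi$,
\begin{equation}\label{eq:comm}
i[M,\phi]=J_{\nabla\phi}.
\end{equation}

The Floquet transform in $y$ identifies $M$ with the direct integral, over $k\in[0,2\pi)$, of the operators
\[
M(k)=e^{-iky}Me^{iky}=M(0)+kJ_y
\]
on fields defined on $\calC=\R\times\T\times\R$. We use this formula for all real $k$. The common domain $\calD$ of the $M(k)$ is a Hilbert space in the graph norm of $M(0)$. If $M(k)u=\omega u$ and $M(k')u'=\omega'u'$, then self-adjointness gives
\begin{equation}\label{eq:FH}
(\omega-\omega')\langle u,u'\rangle=(k-k')\langle J_yu,u'\rangle .
\end{equation}

For a cladding with period $\ell$ in $x$, a second Floquet transform gives operators $M_0(\xi,k)$ on $\calC_0=(\R/\ell\Z)\times\T\times\R$. The set $\Sigma(\eps_0)$ is the union of their positive eigenvalues over all real $(\xi,k)$. On $\calC$ and $\calC_0$, derivatives are always understood to be shifted by the quasimomenta. Thus $\nabla$ stands for $\nabla+i(0,k,0)$ or $\nabla+i(\xi,k,0)$.

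\begin{lemma}\label{lem:local}
Let $\omega>0$. If $u_n\rightharpoonup0$ weakly and $(M(k)-\omega)u_n\to0$ in $L^2(\calC)$, then $u_n\to0$ in $L^2_{\rm loc}$. The same holds for $M_0(\xi,k)$ on $\calC_0$.
\end{lemma}
\begin{proof}
After multiplying by the Bloch phase, we may regard $u_n=(E_n,H_n)$ as a field on $\R^3$. The curls of $E_n$ and $H_n$ are locally bounded in $L^2$. Taking the divergence of the equation shows that $\dv(\eps E_n)$ and $\dv H_n$ tend to zero in $H^{-1}_{\rm loc}$. By the div-curl lemma \cite{Murat}, $\eps|E_n|^2$ and $|H_n|^2$ tend to zero as distributions.
\end{proof}

\subsection{Harmonics in the air}
The \emph{air} is the set $\calA=\{|z|>h\}$, except in case (b) of Theorem~\ref{thm:general}, where it is $\calA=\{z>h\}$. We expand a field on $\calC$ as $u=\sum_{j\in\Z}u_j(x,z)e^{2\pi ijy}$ and put
\[
p_j=p_j(k)=k+2\pi j .
\]
Let $\hat u_j(\xi,z)$ be the Fourier transform of $u_j$ in $x$. If $M(k)u=\omega u$, then each component of $u$ solves the Helmholtz equation in the air, so that $\partial_z^2\hat u_j=(\xi^2+p_j^2-\omega^2)\hat u_j$ there. Oscillating solutions of this equation are not square integrable on a half-line. Hence every eigenvector satisfies
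\begin{equation}\label{eq:norad}
\hat u_j(\xi,\cdot)=0\ \text{ in the air, for almost every $\xi$ with }\ \xi^2+p_j^2<\omega^2 .
\end{equation}

For integers $a<b$, we define the closed subspace
\[
\calD_{a,b}=\{u\in\calD\mid u_j=0\text{ in the air for all }a<j<b\}
\]
and the open interval, possibly empty,
\[
R_{a,b}(\omega)=\{k\in\R\mid p_a(k)<-\omega,\ p_b(k)>\omega\}.
\]
When $k\in R_{a,b}(\omega)$, all the harmonics that a field in $\calD_{a,b}$ can have in the air are evanescent. Note that $\calD_{a,a+1}=\calD$.

\subsection{Semi-Fredholm operators}
A bounded operator $T$ between Hilbert spaces is \emph{left semi-Fredholm} if it has a finite-dimensional kernel and closed range. Equivalently, it has no \emph{singular sequence}, that is, no sequence of unit vectors with $u_n\rightharpoonup0$ and $Tu_n\to0$.

We use the following consequence of \cite[Theorems IV.5.22 and IV.5.31]{Kato}. Suppose that $T_0+kT_1$ is left semi-Fredholm for every $k$ in an open interval $U$. Then $\dim\ker(T_0+kT_1)$ is constant outside a discrete subset of $U$, and is at least this constant on that subset. In particular,
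\begin{equation}\label{eq:dichotomy}
\begin{gathered}
\text{if the kernel is non-zero for uncountably many $k\in U$,}\\
\text{then it is non-zero for all $k\in U$.}
\end{gathered}
\end{equation}

\section{The Dirichlet-to-Neumann map and a Rellich-type lemma}\label{sec:dtn}

In this section we assume \eqref{eq:slab} and fix $\omega\in(0,\infty)\setminus\Sigma(\eps_0)$. The section is not needed for Theorem~\ref{thm:general}.

Let $\Gamma=\frac{2\pi}{\ell}\Z\times2\pi\Z$ be the dual lattice of the cladding. We call $\alpha\in\Gamma$ \emph{open} at $(\xi,k)$ if $|(\xi,k)+\alpha|<\omega$, and \emph{grazing} if equality holds. The pair $(k,\omega)$ is \emph{exceptional} if $|p_j|=\omega$ for some $j$, or if two different elements of $\Gamma$ are grazing at $(\xi,k)$ for the same real $\xi$.

Suppose that $\alpha\neq\alpha'$ are both grazing. If $\alpha_1=\alpha_1'$, then $k\in\pi\Z$. Otherwise $\xi$ is an affine function of $k$, and $\omega^2$ is a non-constant quadratic polynomial in $k$. Therefore
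\begin{equation}\label{eq:exceptional}
\begin{gathered}
\text{the exceptional pairs lie on the lines $k\in\pi\Z$ and on countably many}\\
\text{graphs of non-constant real analytic functions of $k$.}
\end{gathered}
\end{equation}
For the rest of the section we fix $k$ such that $(k,\omega)$ is not exceptional.

\subsection{The equation for the magnetic field}
Let $A=\curl\eps^{-1}\curl$ on $L^2(\calC;\C^3)$. The restrictions of $M(k)$ and $\sqrt A$ to the spectral interval $(0,\infty)$ are unitarily equivalent. Their eigenvectors correspond through $E=i(\omega\eps)^{-1}\curl H$.

It is convenient to use instead the operator $L$ associated with the form
\[
\int\eps^{-1}|\curl H|^2+|\dv H|^2=\int|\nabla H|^2+(\eps^{-1}-1)|\curl H|^2
\]
on $H^1$. This form is comparable to $\int|\nabla H|^2$. The operator $L$ acts as $A$ on divergence-free fields and as $-\Delta$ on gradients, and it equals $-\Delta$ in the air. We define $L_0$ on $\calC$ and $L_0(\xi)$ on $\calC_0$ in the same way, with $\eps_0$ in place of $\eps$.

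The Laplacian has no eigenvalues on either cell. Consequently an $H^1$ solution of $(L-\omega^2)H=\curl s$ is divergence-free, and the same is true for $L_0$ and $L_0(\xi)$. In particular, since $\omega\notin\Sigma(\eps_0)$,
\begin{equation}\label{eq:noeig}
\text{$\omega^2$ is not an eigenvalue of $L_0(\xi)$ for any $\xi\in\R$.}
\end{equation}

\subsection{Reduction to a bounded cell}
Let $\Omega=\calC_0\cap\{|z|<h\}$. For $v\in H^1(\Omega;\C^3)$, let $v_\alpha^\pm\in\C^3$ be the Fourier coefficients of its traces on $z=\pm h$, with respect to the orthonormal exponentials. We call them the \emph{amplitudes} of $v$. For $\lambda\notin[0,\infty)$ put
\[
\kappa_\alpha=\sqrt{|(\xi,k)+\alpha|^2-\lambda},\qquad\Re\kappa_\alpha>0,
\]
and extend this to $\lambda=\omega^2$ by continuity from $\Im\lambda>0$. Thus $\kappa_\alpha=-i|\kappa_\alpha|$ when $\alpha$ is open. The Dirichlet-to-Neumann map of the air multiplies the amplitudes by $\kappa_\alpha$. Accordingly, we define $\Lambda(\xi,\lambda)$, from $H^1(\Omega)$ to its antidual, by
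\begin{multline*}
\langle\Lambda(\xi,\lambda)v,w\rangle=\int_\Omega\nabla v\cdot\overline{\nabla w}+(\eps_0^{-1}-1)\curl v\cdot\overline{\curl w}-\lambda v\cdot\overline w\\
+\sum_{\pm}\sum_{\alpha\in\Gamma}\kappa_\alpha v_\alpha^\pm\cdot\overline{w_\alpha^\pm}.
\end{multline*}
Any $v$ extends to $\calC_0$ by continuing the $\alpha$-th mode as $v_\alpha^\pm e^{-\kappa_\alpha(|z|-h)}$. For $\lambda\notin[0,\infty)$, this shows that $\Lambda(\xi,\lambda)$ is invertible, and that $\Lambda(\xi,\lambda)^{-1}g$ is the restriction to $\Omega$ of $(L_0(\xi)-\lambda)^{-1}g$.

The difference $\Lambda(\xi,\lambda)-\Lambda(\xi,-1)$ is compact, because the corresponding differences of the $\kappa_\alpha$ are bounded in $\alpha$. So $\Lambda(\xi,\omega^2)$ is Fredholm of index zero. Moreover,
\begin{equation}\label{eq:flux}
\Im\langle\Lambda(\xi,\omega^2)v,v\rangle=-\sum_\pm\sum_{\alpha\text{ open}}|\kappa_\alpha|\,|v_\alpha^\pm|^2 .
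\end{equation}

Let $G$ be the set of $\xi\in\R$ at which some $\alpha$ is grazing. It is a discrete set, possibly empty. At each $\xi_0\in G$ exactly one $\alpha$ is grazing, and it satisfies $\xi_0+\alpha_1\neq0$ and $|k+\alpha_2|<\omega$.

\begin{lemma}\label{lem:inverse}
For $\xi\in\R\setminus G$, the operator $\Lambda(\xi,\omega^2)$ is invertible and its inverse is real analytic in $\xi$. Let $\alpha$ be grazing at $\xi_0\in G$, and write $\kappa=\kappa_\alpha$. Then:
\begin{enumerate}
\item There is a single function of $\kappa$, meromorphic near $0$, that agrees with $\Lambda(\xi,\omega^2)^{-1}$ on both sides of $\xi_0$.
\item For real $\xi\neq\xi_0$ near $\xi_0$ and small $\eta\ge0$,
\[
\|\Lambda(\xi,\omega^2+i\eta)^{-1}\|\le C|\xi-\xi_0|^{-1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi\notin G$ and $\Lambda(\xi,\omega^2)v=0$. By \eqref{eq:flux}, the open amplitudes of $v$ vanish. The extension of $v$ then lies in $H^1(\calC_0)$ and is annihilated by $L_0(\xi)-\omega^2$. Hence $v=0$ by \eqref{eq:noeig}. This gives invertibility, and analyticity follows from that of $\Lambda$.

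Near $(\xi_0,\omega^2)$ we have $\Lambda=\Lambda^\circ(\xi,\lambda)+\kappa\Pi$, where $\Lambda^\circ$ is holomorphic and $\Pi$ is a fixed operator of finite rank. For $\lambda=\omega^2$, the variable $\xi$ is a holomorphic function of $\kappa^2$, because $\xi_0+\alpha_1\ne0$. So (1) follows from the analytic Fredholm theorem.

For (2), consider the holomorphic family
\[
\Lambda_1(\kappa)=\Lambda^\circ(\xi_0,\omega^2-\kappa^2)+\kappa\Pi .
\]
When $\kappa=e^{-i\pi/4}\sqrt\eta$ with $\eta>0$, it equals $\Lambda(\xi_0,\omega^2+i\eta)$. Its inverse is therefore meromorphic in $\kappa$. By \eqref{eq:noeig} and the spectral theorem, $\eta\Lambda(\xi_0,\omega^2+i\eta)^{-1}\to0$ weakly as $\eta\downarrow0$. Hence the pole at $\kappa=0$ is at most simple, and $\|\Lambda_1(\kappa)^{-1}\|\le C/|\kappa|$ for all small $\kappa\neq0$.

Now let $\xi$ be real and $\lambda=\omega^2+i\eta$. The real and imaginary parts of $\kappa^2$ show that $|\kappa|^2\ge c(|\xi-\xi_0|+\eta)$. It follows that $\Lambda(\xi,\lambda)-\Lambda_1(\kappa)=O(|\kappa|^2)$. A Neumann series gives $\|\Lambda(\xi,\lambda)^{-1}\|\le C/|\kappa|$, which implies (2).
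\end{proof}

\subsection{Sources that do not radiate}
Let $B=\calC\cap\{|x|<d,\ |z|<h\}$. For $s\in L^2(B;\C^3)$, let $\tilde s(\xi)\in L^2(\Omega)$ be its Floquet transform in $x$, normalized to be unitary. It is an entire function of $\xi$. We set
\begin{equation}\label{eq:v}
v(\xi)=\Lambda(\xi,\omega^2)^{-1}\curl\tilde s(\xi),\qquad\xi\in\R\setminus G,
\end{equation}
where $\curl\tilde s$ denotes the functional $w\mapsto\int_\Omega\tilde s\cdot\overline{\curl w}$.

\begin{lemma}\label{lem:rellich}
Suppose that, for almost every $\xi$, the open amplitudes of $v(\xi)$ vanish. Then $v$ is the Floquet transform, restricted to $\Omega$, of a field $H\in H^1(\calC)$ that solves $(L_0-\omega^2)H=\curl s$. Every harmonic $H_j$ with $|p_j|<\omega$ vanishes in the air.
\end{lemma}
\begin{proof}
Fix $\alpha$ with $|k+\alpha_2|<\omega$. It is open for $\xi$ near $-\alpha_1$, so the functions $\xi\mapsto v_\alpha^\pm(\xi)$ vanish on an interval. They are analytic between the points of $G$. By Lemma~\ref{lem:inverse}(1), if they vanish on one side of such a point, then they vanish on the other. Thus
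\begin{equation}\label{eq:alldark}
v_\alpha^\pm(\xi)=0\quad\text{for all }\xi\notin G\text{ and all $\alpha$ with }|k+\alpha_2|<\omega .
\end{equation}

Next we claim that $v$ is bounded near each $\xi_0\in G$. If not, it has a pole in the variable $\kappa$. The leading coefficient $v^*\ne0$ satisfies $\Lambda(\xi_0,\omega^2)v^*=0$. By \eqref{eq:alldark}, the open and grazing amplitudes of $v^*$ vanish. Its extension is then an eigenvector of $L_0(\xi_0)$, contrary to \eqref{eq:noeig}.

The amplitudes not covered by \eqref{eq:alldark} have $|k+\alpha_2|>\omega$, and for these $\kappa_\alpha\geq c>0$ uniformly in $\xi$. The extensions of the $v(\xi)$ are therefore bounded in $H^1(\calC_0)$ as $\xi$ ranges over a period. Their inverse Floquet transform is the required field.
\end{proof}

\begin{proposition}\label{pr:fiber}
Let $(k,\omega)$ be non-exceptional, with $\omega\notin\Sigma(\eps_0)$.
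\begin{enumerate}
\item Let $a<b$ be the integers such that $|p_j|<\omega$ exactly when $a<j<b$, and $k\in R_{a,b}(\omega)$. Then $\ker(M(k)-\omega)\subset\calD_{a,b}$.
\item If $\omega$ is not an eigenvalue of $M(k)$, then for every $s\in C_c^\infty(\calC;\C^3)$ the function $\langle(A-\omega^2-i\eta)^{-1}\curl s,\curl s\rangle$ has a finite limit as $\eta\downarrow0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\delta=\eps^{-1}-\eps_0^{-1}$. It is supported in $\overline B$, and $L=L_0+\curl\delta\curl$.

(1) The magnetic field of an eigenvector lies in $H^1$ and solves $(L_0-\omega^2)H=\curl s$ with $s=-\delta\curl H$. For almost every $\xi$, its Floquet transform is in $H^1(\calC_0)$ and solves the Helmholtz equation in the air. So its open amplitudes vanish and its other modes decay exponentially in $z$. Its restriction to $\Omega$ is therefore the function \eqref{eq:v}. By Lemma~\ref{lem:rellich}, $H_j=0$ in the air for $a<j<b$. The same holds for $E_j$, since $E=i\omega^{-1}\curl H$ in the air.

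(2) We may increase $d$ and $h$ so that the given $s$ is supported in $B$. For $\lambda\notin[0,\infty)$, define bounded operators on $L^2(B)$ by
\[
F_0(\lambda)=\one_B\curl(L_0-\lambda)^{-1}\curl\one_B,\qquad
F(\lambda)=\one_B\curl(L-\lambda)^{-1}\curl\one_B .
\]
The function in the statement is $\langle F(\omega^2+i\eta)s,s\rangle$. By the resolvent identity, $1+\delta F_0(\lambda)$ is invertible with inverse $1-\delta F(\lambda)$, and
\[
F(\lambda)=F_0(\lambda)(1+\delta F_0(\lambda))^{-1}.
\]
Moreover,
\[
\langle F_0(\lambda)s_1,s_2\rangle=\int_0^{2\pi/\ell}\langle\curl\Lambda(\xi,\lambda)^{-1}\curl\tilde s_1(\xi),\tilde s_2(\xi)\rangle\,d\xi .
\]
By Lemma~\ref{lem:inverse} and dominated convergence, $F_0(\omega^2+i\eta)$ converges in norm to an operator $F_0^+$, given by the same formula with $\lambda=\omega^2$. The difference $F_0^+-F_0(-1)$ is a norm convergent integral of compact operators. Hence $1+\delta F_0^+$ is Fredholm of index zero, and it suffices to show that it is injective.

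Suppose that $s_1=-\delta F_0^+s_1$. Then $\langle F_0^+s_1,s_1\rangle$ is real. By \eqref{eq:flux}, the open amplitudes of the function \eqref{eq:v} associated with $s_1$ vanish. Lemma~\ref{lem:rellich} provides $H\in H^1(\calC)$ with $(L_0-\omega^2)H=\curl s_1$ and $\one_B\curl H=F_0^+s_1$. Thus $s_1=-\delta\curl H$ and $(L-\omega^2)H=0$. Since $\omega$ is not an eigenvalue of $M(k)$, we get $H=0$ and $s_1=0$.
\end{proof}

\section{Fredholm property of the fiber operators}\label{sec:fredholm}

In this section we assume \eqref{eq:asymp}, together with (a) or (b) of Theorem~\ref{thm:general}. We fix a frequency $\omega>0$ outside $\Sigma(\eps_+)\cup\Sigma(\eps_-)$. In case (b), we assume that $\omega$ is not in the spectrum of the Maxwell operator $M_b$ of $\eps_b$. We do not assume $\omega<\pi$, so the results also apply to a line defect in a slab, with $\eps_\pm=\eps_0$. We write $T(k)=M(k)-\omega$.

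Let $\zeta(z)$ be a smooth function that vanishes outside the air and equals $1$ on $\calA\cap\{|z|>h+1\}$.

\begin{lemma}\label{lem:escape}
Let $k\in\R$ and $u_n\in\calD$. If $u_n\rightharpoonup0$ and $T(k)u_n\to0$ in $L^2$, then
\begin{align}
\|u_n\|^2&=\sum_{|p_j|\le\omega}\|(\zeta u_n)_j\|^2+o(1),\label{eq:mass}\\
\langle J_yu_n,u_n\rangle&=\sum_{|p_j|\le\omega}\frac{p_j}{\omega}\,\|(\zeta u_n)_j\|^2+o(1).\label{eq:current}
\end{align}
\end{lemma}
\begin{proof}
Let $\chi$ be the indicator function of $\{|z|\le h+1\}$, and let $M_\pm$ be the Maxwell operators of the claddings. We first claim that for every $\gamma>0$ there is $C_\gamma$ such that
\begin{equation}\label{eq:cladding}
\|\chi v\|^2\le\gamma\|v\|^2+C_\gamma\|(M_\pm(k)-\omega)v\|^2,\qquad v\in\calD .
\end{equation}
By the Floquet transform in $x$, it suffices to prove this for $M_\pm(\xi,k)$, uniformly for $\xi$ in a period. If that fails, there are $\xi_n\to\xi$ and $v_n$ such that
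\[
\|\chi v_n\|=1,\qquad\|v_n\|^2\le\gamma^{-1},\qquad(M_\pm(\xi_n,k)-\omega)v_n\to0 .
\]
Then also $(M_\pm(\xi,k)-\omega)v_n\to0$. Any weak limit point of $v_n$ lies in the kernel of $M_\pm(\xi,k)-\omega$, and so is zero. By Lemma~\ref{lem:local}, $\chi v_n\to0$, a contradiction.

Let $\phi$ be a smooth function with $\phi(x)=0$ for $x\le1$ and $\phi(x)=1$ for $x\ge2$. We apply \eqref{eq:cladding} to $v=\phi(\pm x/N)u_n$. By \eqref{eq:comm} and \eqref{eq:asymp},
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\|(M_\pm(k)-\omega)\phi(\pm x/N)u_n\|=0 .
\]
For fixed $N$, Lemma~\ref{lem:local} shows that $\chi u_n\to0$ on $\{|x|\le2N\}$. Letting $n\to\infty$, then $N\to\infty$, and then $\gamma\to0$, we obtain $\chi u_n\to0$ on $\calC$.

We may now cut off in $z$, at the cost of commutators that tend to zero. In case (b), the part of $u_n$ in $z<-h$ is an approximate null vector of the invertible operator $M_b(k)-\omega$, so it tends to zero. In both cases, $u_n-\zeta u_n\to0$ and
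\[
(M_{\rm vac}(k)-\omega)\zeta u_n\to0,
\]
where $M_{\rm vac}$ is the Maxwell operator with $\eps=1$.

After a Fourier transform in $(x,z)$, the operator $M_{\rm vac}(k)$ acts on the $j$-th harmonic as a Hermitian matrix depending linearly on $q=(q_1,p_j,q_3)$. Its eigenvalues are $0$ and $\pm|q|$. Let $P(q)$ be the eigenprojection for $|q|$. First order perturbation theory gives
\[
P(q)J_yP(q)=\frac{p_j}{|q|}P(q).
\]
For every $\gamma>0$, the transform of $\zeta u_n$ takes values in the range of $P(q)$ and is supported in $\{||q|-\omega|<\gamma\}$, up to an error that tends to zero. If $\gamma$ is small, only the harmonics with $|p_j|\le\omega$ meet this set. This gives \eqref{eq:mass} and \eqref{eq:current}.
\end{proof}

We call a subspace \emph{neutral} if $\langle J_yu,u\rangle=0$ for all its elements. We call $k$ \emph{one-directional} for $(a,b)$ if the numbers $p_j$ with
\[
|p_j|\le\omega\quad\text{and}\quad j\notin(a,b)
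\]
are all positive or all negative. Every point of $R_{a,b}(\omega)$ is one-directional, since in that case there are no such numbers.

\begin{proposition}\label{pr:fredholm}
Let $a<b$ be integers.
\begin{enumerate}
\item If $k\in R_{a,b}(\omega)$, then $T(k)$ is left semi-Fredholm on $\calD_{a,b}$. Each $u\in\calD_{a,b}$ in its kernel satisfies $e^{\gamma|x|}u\in L^2$ for some $\gamma>0$.
\item If $k$ is one-directional for $(a,b)$, then $T(k)$ is left semi-Fredholm on every closed neutral subspace of $\calD_{a,b}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u_n$ be a singular sequence in $\calD_{a,b}$. Its $L^2$ norms are bounded below, since $T(k)u_n\to0$ and the graph norms equal $1$. The terms with $a<j<b$ vanish in \eqref{eq:mass} and \eqref{eq:current}. In case (1), it follows from \eqref{eq:mass} that $u_n\to0$. In case (2), the left side of \eqref{eq:current} vanishes and the remaining coefficients on the right have one strict sign. So \eqref{eq:mass} again gives $u_n\to0$. In both cases we have a contradiction.

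It remains to prove the decay in (1). There are a bounded set $K$ and a constant $C$ such that
\[
\|v\|\le C\|T(k)v\|+C\|\one_Kv\|,\qquad v\in\calD_{a,b},
\]
since otherwise an exhaustion of $\calC$ by bounded sets would produce a singular sequence. Take $v=e^{\gamma\min(|x|,N)}u$, which lies in $\calD_{a,b}$. By \eqref{eq:comm}, $\|T(k)v\|\le\gamma\|J_x\|\|v\|$. For small $\gamma$, this bounds $\|v\|$ uniformly in $N$.
\end{proof}

The next proposition is the key step. It allows a flat band to be followed into the continuous spectrum of the fibers.

\begin{proposition}\label{pr:continuation}
Let $\calX$ be a closed subspace of $\calD_{a,b}$, and let $U$ be an open interval whose points are one-directional for $(a,b)$. If $\calX\cap\ker T(k)\ne\{0\}$ for uncountably many $k\in U$, then this holds for every $k\in U$.
\end{proposition}
\begin{proof}
For each of the uncountably many $k$, choose a unit vector $u_k\in\calX\cap\ker T(k)$. By \eqref{eq:FH},
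\[
\langle J_yu_k,u_{k'}\rangle=0\qquad\text{for }k\ne k'.
\]
Since $L^2$ is separable, all but countably many of the $u_k$ are limits of vectors $u_{k'}$ with $k'\ne k$. For these we also have $\langle J_yu_k,u_k\rangle=0$. Let $\calN\subset\calX$ be their closed span in $\calD$. It is neutral, because $J_y$ is bounded.

By Proposition~\ref{pr:fredholm}(2), the restriction of $T(k)=T(0)+kJ_y$ to $\calN$ is left semi-Fredholm for every $k\in U$. It has a non-zero kernel for uncountably many $k$, and hence for all $k\in U$ by \eqref{eq:dichotomy}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Non-constancy of the frequencies}

\begin{proposition}\label{pr:noflat}
Let $\eps$ and $\omega$ be as in Section~\ref{sec:fredholm}, and let $a<b$. Then $\calD_{a,b}\cap\ker T(k)\ne\{0\}$ for at most countably many $k\in R_{a,b}(\omega)$.
\end{proposition}
\begin{proof}
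We omit $\omega$ from the notation. Let $\mathsf P(a,b)$ be the statement that $R_{a,b}$ is not empty and $\calD_{a,b}\cap\ker T(k)\ne\{0\}$ for every $k\in R_{a,b}$. If the proposition fails, then $\mathsf P(a,b)$ holds by Proposition~\ref{pr:continuation}.

We show that $\mathsf P(a,b)$ implies $\mathsf P(a,b+1)$. The left endpoint $k_*$ of $R_{a,b}$ is the point at which $p_b=\omega$. Fix $0<\sigma<\min(\omega,2\pi)$. For $k_*-\sigma<k\le k_*$ we have
\[
p_a<-\omega,\qquad 0<p_b\le\omega,\qquad p_{b+1}>\omega .
\]
So every point of the interval $U=(k_*-\sigma,k_*]\cup R_{a,b}$ is one-directional for $(a,b)$. By Proposition~\ref{pr:continuation}, there is an eigenvector in $\calD_{a,b}$ for every $k\in U$.

Put $\rho^2=\omega^2-(\omega-\sigma/2)^2$. By \eqref{eq:norad}, the eigenvectors with $k_*-\sigma<k<k_*-\sigma/2$ lie in the closed subspace
\[
\calX=\{u\in\calD_{a,b}\mid\hat u_b(\xi,\cdot)=0\text{ in the air for almost every }|\xi|<\rho\}.
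\]
Applying Proposition~\ref{pr:continuation} to $\calX$ and $U$, we find an eigenvector $u\in\calX$ for every $k\in R_{a,b}$. By Proposition~\ref{pr:fredholm}(1), it decays exponentially in $x$. Hence $\hat u_b$ is analytic in $\xi$ near the real axis, and it vanishes in the air for all $\xi$. This means that $u\in\calD_{a,b+1}$. Since $R_{a,b}\subset R_{a,b+1}$, one more application of Proposition~\ref{pr:continuation} gives $\mathsf P(a,b+1)$.

The same argument at the right endpoint shows that $\mathsf P(a,b)$ implies $\mathsf P(a-1,b)$. Thus $\mathsf P(a-N,b+N)$ holds for every $N\geq0$.

Now fix $k\in R_{a,b}$. The spaces $\calD_{a-N,b+N}\cap\ker T(k)$ are non-zero and decrease with $N$. They are finite-dimensional by Proposition~\ref{pr:fredholm}(1). Their intersection therefore contains some $u\neq0$. All harmonics of $u$ vanish in the air, so $e^{iky}u$ is a non-zero solution of Maxwell's equations on $\R^3$ that vanishes for $z>h$. This contradicts (U).
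\end{proof}

\begin{proposition}\label{pr:countable}
In the setting of Theorem~\ref{thm:main}, let $\omega\in(0,\infty)\setminus\Sigma(\eps_0)$. In the setting of Theorem~\ref{thm:general}, let $\omega\in I$. In either case, $\omega$ is an eigenvalue of $M(k)$ for at most countably many $k$, and it is not an eigenvalue of $M$.
\end{proposition}
\begin{proof}
Consider the first setting. By \eqref{eq:exceptional}, the pair $(k,\omega)$ is exceptional for at most countably many $k$. For any other $k$, Proposition~\ref{pr:fiber}(1) provides $a<b$ such that $k\in R_{a,b}(\omega)$ and all eigenvectors lie in $\calD_{a,b}$. There are countably many pairs $(a,b)$, so the first claim follows from Proposition~\ref{pr:noflat}.

In the second setting we have $\omega<\pi$. Then for each $k\in(0,2\pi)$ there is at most one $j$ with $|p_j|\le\omega$, and this $p_j$ is not zero. So every such $k$ is one-directional for $(-1,0)$. Recall that $\calD_{-1,0}=\calD$. If $\omega$ were an eigenvalue for uncountably many $k\in(0,2\pi)$, then by Proposition~\ref{pr:continuation} it would be one for every $k\in R_{-1,0}(\omega)=(\omega,2\pi-\omega)$. This contradicts Proposition~\ref{pr:noflat}. Other values of $k$ are covered by periodicity.

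Finally, an eigenvalue of $M$ is an eigenvalue of $M(k)$ for a set of $k$ of positive measure.
\end{proof}

\subsection{Analytic variation of the eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $k\notin\pi\Z$. The vectors $\curl s$ with $s\in C_c^\infty$ are dense in $(\ker A)^\perp$. The singular part of the spectral measure of such a vector is carried by the set where its Borel transform has no finite boundary value. By Proposition~\ref{pr:fiber}(2), a point $\omega^2$ with $\omega\in I$ can belong to this set only if $\omega$ is an eigenvalue of $M(k)$ or $(k,\omega)$ is exceptional. There are countably many such $\omega$. This proves part (1).

For part (2), let $\mathcal Z$ be the set of $(k,\omega)\in\R\times I$ for which $\omega$ is an eigenvalue of $M(k)$. By Proposition~\ref{pr:fiber}(1), each non-exceptional point of $\mathcal Z$ belongs to one of the sets
\[
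\mathcal Z_{a,b}=\{(k,\omega)\in\mathcal Z\mid k\in R_{a,b}(\omega),\ \calD_{a,b}\cap\ker(M(k)-\omega)\ne\{0\}\}.
\]
Let $T(k,\omega)$ be the restriction of $M(k)-\omega$ to $\calD_{a,b}$. On the open set where $\omega\in I$ and $k\in R_{a,b}(\omega)$, Proposition~\ref{pr:fredholm}(1) shows that $T^*T$ is a real analytic family of self-adjoint Fredholm operators on $\calD_{a,b}$. Taking the determinant of a Schur complement, we see that $\mathcal Z_{a,b}$ is locally the zero set of a real analytic function. This function is not identically zero, since each $M(k)$ has only countably many eigenvalues.

By the Weierstrass preparation theorem and \eqref{eq:exceptional}, the set $\mathcal Z$ is covered by countably many lines $k=\mathrm{const}$ and countably many graphs of real analytic functions $\omega_l$. By Proposition~\ref{pr:countable}, the graph of a constant function contains only countably many points of $\mathcal Z$. After discarding countably many $k$, we may therefore assume that each $\omega_l$ is non-constant and that $\omega_l'(k)\ne0$.

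It remains to compute $PJ_yP$. Fix $l$, and suppose that for uncountably many $k$ there is a unit eigenvector $u_k$ of $M(k)$, with eigenvalue $\omega_l(k)$, such that
\[
\langle J_yu_k,u_k\rangle\ne\omega_l'(k).
\]
By separability, one of the pairs $(k,u_k)$ is a limit of others. Dividing \eqref{eq:FH} by $k-k'$ and passing to the limit gives a contradiction. So, after discarding countably many more $k$, polarization yields $PJ_yP=\omega_l'(k)P$.
\end{proof}

\subsection{Absolute continuity and transport}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Proposition~\ref{pr:countable}.

For part (2), let $S\subset I$ be a Borel set of measure zero. By Theorem~\ref{thm:curves}, for all but countably many $k$, the spectral projection $\one_S(M(k))$ vanishes unless $\omega_l(k)\in S$ for some $l$. The preimage of a null set under a non-constant analytic function is a null set. Hence $\one_S(M(k))=0$ for almost every $k$, and $\one_S(M)=0$.

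For part (3), let $u\in\calH_{\rm g}(I)\cap D(Q)$. We apply \eqref{eq:comm} to the truncated coordinate $\max(-N,\min(y,N))$ and let $N\to\infty$. This gives
\[
Y(t)u=Yu+\int_0^te^{i\tau M}J_ye^{-i\tau M}u\,d\tau,
\]
and the same formula holds for $X$ and $Z$. The operators $J_\nu$ act fiberwise. If $w$ is an eigenvector of $M(k)$ with eigenvalue $\omega$, and $P_\omega$ is the eigenprojection, then the mean ergodic theorem gives
\[
\frac1t\int_0^te^{i\tau M(k)}J_\nu e^{-i\tau M(k)}w\,d\tau\longrightarrow P_\omega J_\nu w .
\]
These averages have norm at most $\|J_\nu\|$. By linearity and dominated convergence, the three limits of $t^{-1}Q(t)u$ exist. On each fiber they are obtained by applying $\sum_{\omega\in I}P_\omega J_\nu P_\omega$ to the Floquet transform of $u$.

Let $w$ and $w'$ be eigenvectors of $M(k)$ with the same eigenvalue. Then $\langle[M(k),\phi]w,w'\rangle=0$ for $\phi=\max(-N,\min(x,N))$. Letting $N\to\infty$ gives $P_\omega J_xP_\omega=0$, and likewise $P_\omega J_zP_\omega=0$. So the limits for $X$ and $Z$ vanish. By Theorem~\ref{thm:curves}(2), the operator $\sum_{\omega\in I}P_\omega J_yP_\omega$ is injective on the closed span of the eigenspaces, for almost every $k$. So the limit for $Y$ is not zero unless $u=0$.
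\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The absence of eigenvalues is contained in Proposition~\ref{pr:countable}. For $k\in(0,2\pi)$, the eigenvalues in $I$ below the light line form exactly the set $\mathcal Z_{-1,0}$. The analysis of this set in the proof of Theorem~\ref{thm:curves} used only Propositions~\ref{pr:fredholm} and~\ref{pr:countable}, both of which hold here. Hence Theorem~\ref{thm:curves}(2) holds for these eigenvalues. Absolute continuity and transport on the corresponding subspace now follow as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmmariSantosa} H. Ammari and F. Santosa, \emph{Guided waves in a photonic bandgap structure with a line defect}, SIAM J. Appl. Math. \textbf{64} (2004), 2018--2033.

\bibitem{AschKnauf} J. Asch and A. Knauf, \emph{Motion in periodic potentials}, Nonlinearity \textbf{11} (1998), 175--200.

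\bibitem{AJT} T. Ya. Azizov, P. Jonas and C. Trunk, \emph{Spectral points of type $\pi_+$ and $\pi_-$ of self-adjoint operators in Krein spaces}, J. Funct. Anal. \textbf{226} (2005), 114--137.

\bibitem{BCT} J. M. Ball, Y. Capdeboscq and B. Tsering-Xiao, \emph{On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients}, Math. Models Methods Appl. Sci. \textbf{22} (2012), 1250036.

\bibitem{BDKMY} A. Black, D. Damanik, P. Kuchment, T. Malinovitch and G. Young, \emph{Directional ballistic transport in quantum waveguides}, arXiv:2601.13471.

\bibitem{BHPW} B. M. Brown, V. Hoang, M. Plum and I. Wood, \emph{On the spectrum of waveguides in planar photonic bandgap structures}, arXiv:1204.0998.

\bibitem{Filonov} N. Filonov, \emph{Absolute continuity of the spectrum of two-dimensional Schr\"odinger operator with partially periodic coefficients}, St. Petersburg Math. J. \textbf{29} (2018), 383--398.

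\bibitem{FK} N. Filonov and F. Klopp, \emph{Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others}, Doc. Math. \textbf{9} (2004), 107--121; erratum, 135--136.

\bibitem{FKMaxwell} N. Filonov and F. Klopp, \emph{Absolutely continuous spectrum for the isotropic Maxwell operator with coefficients that are periodic in some directions and decay in others}, Comm. Math. Phys. \textbf{258} (2005), 75--85.

\bibitem{Fliss} S. Fliss, \emph{A Dirichlet-to-Neumann approach for the exact computation of guided modes in photonic crystal waveguides}, SIAM J. Sci. Comput. \textbf{35} (2013), B438--B461.

\bibitem{Friedlander} L. Friedlander, \emph{On the spectrum of a class of second order periodic elliptic differential operators}, Comm. Math. Phys. \textbf{229} (2002), 49--55.

\bibitem{Hazard} C. Hazard, \emph{On the absence of trapped modes in locally perturbed open waveguides}, IMA J. Appl. Math. \textbf{80} (2015), 1049--1062.

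\bibitem{HoangRadosz} V. Hoang and M. Radosz, \emph{Absence of bound states for waveguides in two-dimensional periodic structures}, J. Math. Phys. \textbf{55} (2014), 033506.

\bibitem{Hsu} C. W. Hsu, B. Zhen, J. Lee, S.-L. Chua, S. G. Johnson, J. D. Joannopoulos and M. Solja\v{c}i\'c, \emph{Observation of trapped light within the radiation continuum}, Nature \textbf{499} (2013), 188--191.

\bibitem{Johnson1} S. G. Johnson, S. Fan, P. R. Villeneuve, J. D. Joannopoulos and L. A. Kolodziejski, \emph{Guided modes in photonic crystal slabs}, Phys. Rev. B \textbf{60} (1999), 5751--5758.

\bibitem{Johnson2} S. G. Johnson, P. R. Villeneuve, S. Fan and J. D. Joannopoulos, \emph{Linear waveguides in photonic-crystal slabs}, Phys. Rev. B \textbf{62} (2000), 8212--8222.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KuchmentPC} P. Kuchment, \emph{The mathematics of photonic crystals}, in Mathematical Modeling in Optical Science, SIAM, 2001, 207--272.

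\bibitem{Kuchment} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{KuchmentOng} P. Kuchment and B.-S. Ong, \emph{On guided electromagnetic waves in photonic crystal waveguides}, arXiv:0912.1386.

\bibitem{KV} P. Kuchment and B. Vainberg, \emph{On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial Differential Equations \textbf{25} (2000), 1809--1826.

\bibitem{Morame} A. Morame, \emph{The absolute continuity of the spectrum of Maxwell operator in a periodic media}, J. Math. Phys. \textbf{41} (2000), 7099--7108.

\bibitem{Murat} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{Thomas} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

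\bibitem{Weder} R. Weder, \emph{Spectral and scattering theory for wave propagation in perturbed stratified media}, Springer, 1991.

\end{thebibliography}

\end{document}
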